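\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of consistency for the self-learning $Q$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In cognitive diagnosis, the $Q$-matrix records the attributes that each test item requires. Liu, Xu and Ying proved that, in the DINA model with known guessing probabilities, it can be estimated consistently from the responses alone. We give a short, self-contained proof of their theorem. A ratio of moments shows that a well-fitting matrix can make the requirements of an item redundant only where the true matrix does, and this one-sided condition determines a complete $Q$-matrix. The proof yields almost sure convergence and shows that two side hypotheses of the original statement hold automatically.
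\end{abstract}

\section{Introduction}

Cognitive diagnosis models explain the responses to a test by a few unobserved binary skills, called attributes. Items are tied to attributes by the $Q$-matrix of Tatsuoka \cite{Tat}. In the DINA model \cite{JS}, a subject is capable of an item when he or she has all the attributes it requires, and the response is this capability perturbed by slipping and guessing. An account of this and related models is given in \cite{RTH}.

Liu, Xu and Ying \cite{LXY} proposed a least squares estimator of the $Q$-matrix and proved its consistency for noiseless responses (their Theorem 2.4), for known slipping and guessing probabilities (Theorem 3.1) and, as their main result, for unknown slipping probabilities (Theorem 4.2). Their proof compares column spaces of moment matrices. Its core, Propositions 6.3 and 6.4 of \cite{LXY}, distinguishes eight cases according to how a candidate differs from the truth.

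Subsequent work includes a companion study of unknown guessing probabilities, again based on two technical propositions \cite{LXY2}, identifiability of the other parameters when $Q$ is given \cite{XZ}, conditions for identifying all parameters jointly \cite{CLXY,GX}, rank criteria for tensor unfoldings \cite{Gu}, and a characterization through Hasse diagrams that needs no single-attribute items \cite{LX}. Identifiability theorems with unknown guessing probabilities cannot cover all the cases treated in \cite{LXY}; see Remark \ref{rem:g}.

The purpose of this paper is to prove the three theorems of \cite{LXY} by one short argument. Say that a set of items \emph{covers} another item if together they require every attribute that it requires. We show that every covering under a well-fitting candidate is a covering under the true matrix, and that this inclusion alone forces the two matrices to agree. No classification of wrong candidates is needed, nor any rank or column space computation. The only outside result used is the strong law of large numbers.

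Several ingredients are due to \cite{LXY}: centering the responses at the guessing probabilities, reading a slipping probability from a ratio of moments, and comparing that ratio with the one formed from all items. A count of attributes required by only one item also occurs in the last case of their appendix. What we add is the reduction to a single inclusion between covering relations (Lemma \ref{lem}) and its application directly to sequences of fitted parameters (Proposition \ref{prop}). Recovering $Q$ from an order structure visible in the responses is also the theme of \cite{LX}.

Section \ref{sec:model} sets up the model and the estimator. Sections \ref{sec:known} and \ref{sec:unknown} state the results for known and unknown slipping probabilities. Section \ref{sec:disc} contains a discussion, and Section \ref{sec:proof} contains all the proofs.

\section{Model specifications and the estimator}\label{sec:model}

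\subsection{Basic model}

Let $M=\{1,\dots,m\}$ index the items and $K=\{1,\dots,k\}$ the attributes, with $m$ and $k$ known. We identify binary vectors of length $k$ with subsets of $K$.

\emph{$Q$-matrix.} For an $m\times k$ binary matrix $Q'$, the row $Q'_i\subseteq K$ is the set of attributes required by item $i$. For $J\subseteq M$, put $Q'(J)=\bigcup_{i\in J}Q'_i$. The true matrix is $Q$, and as in \cite{LXY} it has no zero row.

\emph{Attributes and responses.} A subject has an unobserved profile $A\subseteq K$. Given $A$, the binary responses $R^1,\dots,R^m$ are independent, with
\[
P(R^i=1\mid A)=
\begin{cases}
c_i, & Q_i\subseteq A,\\
g_i, & \text{otherwise.}
\end{cases}
\]
Here $1-c_i\in[0,1]$ is the slipping probability and $g_i\in[0,1]$ is the guessing probability. The vector $g$ is known throughout. We observe the responses $R^i_r$ of subjects $r=1,\dots,N$.

\begin{definition}
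Write $Q'\sim Q$ if the two matrices differ by a permutation of columns. Call $Q$ \emph{complete} if each of $\{1\},\dots,\{k\}$ is a row of $Q$.
\end{definition}

\begin{definition}
Let $J\subseteq M$ be nonempty and let $i\in M\setminus J$. We say that $J$ \emph{covers} $i$ under $Q'$ if $Q'_i\subseteq Q'(J)$.
\end{definition}

\subsection{Estimation of the $Q$-matrix}

A \emph{candidate} is a triple $\theta=(Q',c',p')$, where $Q'$ is an $m\times k$ binary matrix, $c'\in\mathbb R^m$, and $p'=(p'_A:A\subseteq K)$ is a real vector with sum one. For nonempty $J\subseteq M$, define the observed and fitted moments
\begin{align}
\alpha_J&=\frac1N\sum_{r=1}^N\prod_{i\in J}R^i_r,\notag\\
t_J(\theta)&=\sum_{A\subseteq K}p'_A\prod_{i\in J}
\bigl\{g_i+(c'_i-g_i)\,\mathbf 1(A\ne\emptyset,\ Q'_i\subseteq A)\bigr\}.\label{eq:t}
\end{align}
The vector $t(\theta)$ is the one written $T_{c',g}(Q')\mathbf p'+p'_{\mathbf 0}\mathbf g$ in \cite{LXY}. With $|\cdot|$ the Euclidean norm, let
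\[
S_{c'}(Q')=\min_{p'}|t(Q',c',p')-\alpha|,
\]
the minimum being over probability vectors. Given a rule that assigns a vector $\hat c(Q')$ to each $Q'$, the estimators are
\begin{equation}\label{eq:est}
\hat Q\in\argmin_{Q'}S_{\hat c(Q')}(Q'),\qquad
\hat p\in\argmin_{p'}\bigl|t(\hat Q,\hat c(\hat Q),p')-\alpha\bigr|.
\end{equation}
Ties may be broken in any measurable way. The second minimum may be taken over probability vectors or over all real vectors with sum one; the results hold for both choices.

\begin{remark}\label{rem:zero}
The restriction $A\neq\emptyset$ in \eqref{eq:t} matters only when $Q'$ has a zero row, and it reproduces the objective function of \cite{LXY} in that case. For $k\ge2$ we allow candidates with zero rows. For $k=1$ the objective does not depend on $Q'$, so the convention that each item requires some attribute has to be applied to candidates too. Then $Q$ is the only candidate matrix.
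\end{remark}

\subsection{Example}\label{sec:ex}

Let $g=0$ and let $Q$ have rows $\{1\},\{2\},\{1,2\}$. Suppose that all $c_i$ are positive and all four profiles occur. Consider the wrong matrix $Q'$ with rows $\{1\},\{2\},\{1\}$. Under $Q'$, item 1 alone covers item 3, so any model based on $Q'$ predicts
\[
P(R^3=1\mid R^1=1)=P(R^3=1\mid R^1=R^2=1),
\]
both sides being $c'_3$. In truth the right side is $c_3$ and the left side is smaller, because some subjects who solve item 1 lack attribute 2. Thus no choice of $c'$ and $p'$ makes $Q'$ fit. The proof shows that every wrong matrix fails for a reason of this kind.

\subsection{Conditions}

We keep the labels of \cite{LXY}.
\begin{itemize}
\item[C1] The matrix $Q$ is complete.
\item[C2] The vectors $\alpha$ and $t(\theta)$ have a coordinate for every nonempty $J\subseteq M$.
\item[C3] The subjects are i.i.d., with profile distribution $p^*$.
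\item[C4] $p^*_A>0$ for all $A\subseteq K$.
\item[C5] Every column of $Q$ contains at least two ones.
\end{itemize}

\section{DINA model with known item parameters}\label{sec:known}

\begin{theorem}\label{thm:known}
Assume \textup{C1--C5} and $c_i\ne g_i$ for all $i$. Take $\hat c(Q')=c$ in \eqref{eq:est}. Then, almost surely, $\hat Q\sim Q$ for all large $N$, and $\hat p\to p^*$ once the attributes are relabeled so that $\hat Q=Q$.
\end{theorem}

\begin{remark}\label{rem:known}
Since almost sure convergence implies convergence in probability, this contains Theorem 3.1 of \cite{LXY}. The choice $c_i=1$, $g_i=0$ gives their Theorem 2.4. Their Theorem 3.1 also assumes that a vector $T_{c-g}(Q)\mathbf p^*$ has no zero entry. Its entries are the numbers $\mu_J(\theta^*)$ of \eqref{eq:factor} below, which are nonzero under the remaining hypotheses.
\end{remark}

\section{Extension to unknown slipping probabilities}\label{sec:unknown}

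\subsection{Estimators of $c$}

Two rules from \cite{LXY} are considered. The \emph{profile estimator} is
\[
\tilde c(Q')\in\argmin_{c'\in[0,1]^m}S_{c'}(Q').
\]
The \emph{combined estimator} uses the centered moments
\[
\hat\mu_J=\frac1N\sum_{r=1}^N\prod_{i\in J}(R^i_r-g_i).
\]
For each item $i$ that is covered under $Q'$, choose any covering set $J$ and estimate $c_i$ by
\begin{equation}\label{eq:cbar}
g_i+\hat\mu_{J\cup\{i\}}/\hat\mu_J,
\end{equation}
with an arbitrary value if $\hat\mu_J=0$. The other coordinates are chosen to minimize $S_{c'}(Q')$ with these held fixed, and all coordinates are then truncated to $[0,1]$. In \cite{LXY} the moments $\hat\mu_J$ are written as the entries of $D\binom{\alpha}{1}$, for a matrix $D$ depending only on $g$.

\subsection{Consistency result}

\begin{theorem}\label{thm:main}
Assume \textup{C1--C5} and $c_i\ne g_i$ for all $i$. Let $\hat c$ in \eqref{eq:est} be the combined estimator or the profile estimator. Then, almost surely:
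\begin{itemize}
\item[\textup{(i)}] $\hat Q\sim Q$ for all large $N$;
\item[\textup{(ii)}] $\hat c(\hat Q)\to c$, and $\hat p\to p^*$ once the attributes are relabeled so that $\hat Q=Q$;
\item[\textup{(iii)}] $\tilde c(Q)\to c$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 4.2 of \cite{LXY} concerns the combined estimator. Under these hypotheses and the one discussed in Remark \ref{rem:known}, it asserts that $P(\hat Q\sim Q)\to1$, and that $\hat p$ is consistent provided $\tilde c(Q)$ is. Theorem \ref{thm:main} contains both assertions, and (iii) shows that the proviso always holds. For given $Q$ and $g$, the identifiability of $(c,p^*)$ underlying (iii) is known from \cite{XZ}.
\end{remark}

\begin{remark}\label{rem:g}
Knowledge of $g$ cannot be dropped. Take $Q$ as in Section \ref{sec:ex}, with $g=0$, $c=(1,1,\frac12)$, $p^*_{\{1,2\}}=\frac25$, and probability $\frac15$ for each other profile. All hypotheses hold, and the response vector is uniform on $\{000,100,010,110,111\}$. The same law results from the matrix whose three rows are $\{1,2\}$, with $c'=(1,1,1)$, $g'=(\frac12,\frac12,0)$ and $p'_{\{1,2\}}=\frac15$.
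\end{remark}

\section{Discussion}\label{sec:disc}

Each structural condition has a separate role in the proof. Condition C4 makes a ratio of centered moments equal to $c_i-g_i$ exactly when there is a covering. Condition C5 supplies one ratio, formed from all the items, that is known to have this value. Condition C1 turns coverings into entries of $Q$, and moments into profile probabilities. When $c$ is known, the reference ratio is not needed and C5 can be omitted, in agreement with Theorem 1 of \cite{LXY2}.

The argument is short because only one implication between coverings has to be proved. A candidate may be incomplete or have vanishing profile probabilities, so the ratio criterion need not be an equivalence for it. Lemma \ref{lem} asks only for the direction that holds for every candidate. The lemma does use that candidates have exactly $k$ columns, and we do not address an unknown number of attributes.

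\section{Proofs of the theorems}\label{sec:proof}

Throughout, C1--C5 hold and $c_i\neq g_i$ for all $i$. Let $\theta^*=(Q,c,p^*)$. By C1 we may number the items so that $Q_j=\{j\}$ for $j\le k$. Thus $K$ also denotes the set of the first $k$ items.

\subsection{A lemma and a proposition}

\begin{lemma}\label{lem}
Let $Q'$ be a candidate matrix. Suppose that whenever $J$ covers $i$ under $Q'$, it also covers $i$ under $Q$. Then $Q'\sim Q$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:zero} we may assume $k\ge2$. For $j\le k$, the items $K\setminus\{j\}$ do not cover item $j$ under $Q$, hence not under $Q'$. So $Q'_j$ contains an attribute $a_j$ that lies in no other row among $Q'_1,\dots,Q'_k$. The attributes $a_1,\dots,a_k$ are distinct, so they exhaust $K$, and therefore $Q'_j=\{a_j\}$. Permute the columns of $Q'$ so that $Q'_j=\{j\}$ for $j\le k$.

Now let $i>k$ and $j\le k$. If $j\in Q'_i$, then $\{i\}$ covers $j$ under $Q'$, hence under $Q$, so $j\in Q_i$. If $j\notin Q'_i$, then $K\setminus\{j\}$ covers $i$ under $Q'$, hence under $Q$, so $j\notin Q_i$. Thus $Q'=Q$.
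\end{proof}

We next show how the moments detect coverings. For a vector $x$ indexed by the nonempty subsets of $M$, set $x_\emptyset=1$ and define the affine functions
\[
L_J(x)=\sum_{H\subseteq J}x_H\prod_{i\in J\setminus H}(-g_i),\qquad \emptyset\ne J\subseteq M.
\]
If $x_H=\prod_{i\in H}y_i$ for all $H$, then $L_J(x)=\prod_{i\in J}(y_i-g_i)$. Both $\alpha$ and $t(\theta)$ are combinations of such vectors with weights summing to one. Hence $L_J(\alpha)=\hat\mu_J$ and, for every candidate $\theta=(Q',c',p')$,
\begin{equation}\label{eq:factor}
\mu_J(\theta):=L_J(t(\theta))=F_{p'}(Q'(J))\prod_{i\in J}(c'_i-g_i),
\qquad\text{where}\quad F_{p'}(U)=\sum_{A\ne\emptyset,\ A\supseteq U}p'_A .
\end{equation}
For $i\notin J$ and $\mu_J(\theta)\ne0$, put $\rho_{J,i}(\theta)=\mu_{J\cup\{i\}}(\theta)/\mu_J(\theta)$. A covering means that $Q'(J\cup\{i\})=Q'(J)$, so \eqref{eq:factor} gives
\begin{equation}\label{eq:cand}
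J\text{ covers }i\text{ under }Q'\quad\Longrightarrow\quad\rho_{J,i}(\theta)=c'_i-g_i .
\end{equation}
By C4, $F_{p^*}$ is positive, and $F_{p^*}(U)-F_{p^*}(V)\ge p^*_U>0$ whenever $\emptyset\ne U\subsetneq V$. Since $Q(J)\ne\emptyset$ and $c_i\ne g_i$ for all $i$, every $\mu_J(\theta^*)$ is nonzero, and at the truth the implication is an equivalence:
\begin{equation}\label{eq:true}
J\text{ covers }i\text{ under }Q\quad\Longleftrightarrow\quad\rho_{J,i}(\theta^*)=c_i-g_i .
\end{equation}
Finally, C5 says that $M_i:=M\setminus\{i\}$ covers $i$ under $Q$, for every $i$.

\begin{proposition}\label{prop}
Let $\theta_n=(Q^{(n)},c^{(n)},p^{(n)})$ be candidates with $t(\theta_n)\to t(\theta^*)$. Then $Q^{(n)}\sim Q$ for all large $n$, $c^{(n)}\to c$, and $p^{(n)}\to p^*$ once the attributes are relabeled so that $Q^{(n)}=Q$.
\end{proposition}

\begin{proof}
We have $\mu_J(\theta_n)\to\mu_J(\theta^*)\ne0$ for every $J$. So all the ratios $\rho_{J,i}(\theta_n)$ are defined for large $n$, and they converge to $\rho_{J,i}(\theta^*)$.

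Suppose that $J$ covers $i$ under $Q^{(n)}$ for infinitely many $n$. For those $n$ the set $M_i\supseteq J$ covers $i$ as well, so \eqref{eq:cand} gives $\rho_{J,i}(\theta_n)=\rho_{M_i,i}(\theta_n)$. In the limit,
\[
\rho_{J,i}(\theta^*)=\rho_{M_i,i}(\theta^*)=c_i-g_i,
\]
and by \eqref{eq:true}, $J$ covers $i$ under $Q$. There are finitely many pairs $(J,i)$. Hence, for all large $n$, every covering under $Q^{(n)}$ is a covering under $Q$, and Lemma \ref{lem} gives $Q^{(n)}\sim Q$.

Relabel the attributes in $Q^{(n)}$ and $p^{(n)}$ so that $Q^{(n)}=Q$, which leaves $t(\theta_n)$ unchanged. Then
\[
c^{(n)}_i-g_i=\rho_{M_i,i}(\theta_n)\longrightarrow c_i-g_i\neq0 .
\]
For nonempty $U\subseteq K$ we have $Q(U)=U$, so \eqref{eq:factor} with $J=U$ now gives $F_{p^{(n)}}(U)\to F_{p^*}(U)$. Since $p'_U=F_{p'}(U)-\sum_{A\supsetneq U}p'_A$, downward induction on $U$ yields $p^{(n)}_U\to p^*_U$ for all nonempty $U$. The case $U=\emptyset$ follows because each vector sums to one.
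\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorems \ref{thm:known} and \ref{thm:main}]
Conditional independence of the responses gives $E\alpha=t(\theta^*)$. By C3 and the strong law of large numbers, $\alpha\to t(\theta^*)$ almost surely. We work on this event.

We first check that $S_{\hat c(Q)}(Q)\to0$. If $\hat c$ is the true value or the profile estimator, then $S_{\hat c(Q)}(Q)\le|t(\theta^*)-\alpha|\to0$. For the combined estimator, every item is covered under $Q$ by C5, so every coordinate of $\hat c(Q)$ is a truncation of \eqref{eq:cbar}. Since $\hat\mu_J=L_J(\alpha)\to\mu_J(\theta^*)\neq0$ for all $J$, \eqref{eq:true} gives $\hat c(Q)\to c$. Hence $S_{\hat c(Q)}(Q)\le|t(Q,\hat c(Q),p^*)-\alpha|\to0$.

Now put $\hat\theta=(\hat Q,\hat c(\hat Q),\hat p)$. By \eqref{eq:est},
\[
|t(\hat\theta)-\alpha|\le S_{\hat c(\hat Q)}(\hat Q)\le S_{\hat c(Q)}(Q)\longrightarrow0 .
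\]
Thus $t(\hat\theta)\to t(\theta^*)$, and Proposition \ref{prop} proves Theorem \ref{thm:known} and parts (i) and (ii) of Theorem \ref{thm:main}. For (iii), apply the proposition to the candidates $(Q,\tilde c(Q),p')$, where $p'$ attains the minimum defining $S_{\tilde c(Q)}(Q)$, which was shown above to tend to zero.
\end{proof}

\end{document}
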